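# The central limit theorems for the stochastic wave equation without Malliavin calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the functional and total variation central limit theorems of Nualart and Zheng for the stochastic wave equation in dimensions one and two. We shift the noise by Girsanov's theorem and compare the two solutions by a Gronwall inequality for second moments, with a random weight. No derivative of the solution is taken. The proof also removes an integrability hypothesis in dimension two, and a small modification gives the rate $R^{-3/2}$ in dimension three.

## 1. Introduction

Let $d\in\{1,2\}$, and let $W$ be a centered Gaussian noise on $\mathbb R_+\times\mathbb R^d$ with covariance $\delta_0(t-s)\gamma(x-y)$. The wave equation $\partial_t^2u=\Delta u+\sigma(u)\dot W$, with $u(0,\cdot)=1$ and $\partial_tu(0,\cdot)=0$, is understood in the mild form
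$$
u(t,x)=1+\int_0^t\!\!\int G_{t-s}(x-y)\,\sigma(u(s,y))\,W(ds,dy).\tag{1}
$$
Here $G_t(x)=\frac12\mathbf 1_{|x|<t}$ if $d=1$, and $G_t(x)=\frac1{2\pi}(t^2-|x|^2)^{-1/2}\mathbf 1_{|x|<t}$ if $d=2$. We put $G_t=0$ for $t\le0$. We assume:

**(H)** The function $\sigma$ is Lipschitz with constant $L$, and $\sigma(1)\ne0$. The function $\gamma$ is nonnegative and nonnegative definite, $0<\int\gamma<\infty$, and Dalang's condition $\int\hat\gamma(\xi)(1+|\xi|^2)^{-1}d\xi<\infty$ holds.

Let $B_R=\{|x|\le R\}$ and $\omega_d=|B_1|$, and set
$$
F_R(t)=\int_{B_R}(u(t,x)-1)\,dx .
$$

**Theorem 1.** *Assume (H).*

*(i) As $R\to\infty$, the process $R^{-d/2}F_R$ converges in law in $C([0,\infty))$ to a centered Gaussian process $\mathcal G$ with*
$$
E[\mathcal G_t\mathcal G_{t'}]=\omega_d\int\operatorname{Cov}(u(t,x),u(t',0))\,dx .
$$

*(ii) For each $t>0$ there is $C_t<\infty$ such that, for every $R>0$, we have $\sigma_R^2:=\operatorname{Var}F_R(t)>0$ and*
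$$
d_{\rm TV}\big(F_R(t)/\sigma_R,\mathcal N(0,1)\big)\le C_tR^{-d/2}.
$$

### Earlier work

Theorem 1 is the main result of Nualart and Zheng [NZ, Theorem 1.2]. For $d=2$ they also assume $\gamma\in L^\ell$ for some $\ell>1$. The necessary condition $\gamma\not\equiv0$ is implicit there.

Their proof uses the Malliavin–Stein method [NP, HNV]. It rests on the pointwise bound
$$
\|D_{s,y}u(t,x)\|_p\le CG_{t-s}(x-y)\tag{$*$}
$$
for the Malliavin derivative. In dimension two they obtain $(*)$ from an expansion in iterated integrals and the singular convolution estimates of [BNZ].

The closest later results are the following.

- Balan and Stephenson [BS] allow a drift, with $C^2$ coefficients. They reprove $(*)$ by a recursion for the ratio of its two sides, and they also estimate second derivatives. They keep the $L^\ell$ hypothesis.
- Li and Milesis [LM] avoid Malliavin calculus for the one-dimensional equation with space-time white noise, and obtain rates in Kolmogorov distance. Their argument for the wave equation uses finite-range dependence, which (H) does not provide.
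- Ebina [E] proves central limit theorems for $d=3$, where $(*)$ has no meaning. He leaves open the rate $R^{-3/2}$ for integrable $\gamma$.

### What is new

We prove Theorem 1 without $(*)$, without Malliavin calculus, and without estimates on convolutions of wave kernels. The one substantial estimate is Lemma 2, which consists of two applications of Gronwall's lemma to second moments. It yields one scalar normal approximation, Proposition 3, which serves for both parts of the theorem. We do not reprove $(*)$, which is a separate theorem of [NZ].

The $L^\ell$ hypothesis is not needed. For example, in $d=2$ the sum $\gamma=\sum_n2^{-n}p_n$, with $p_n$ the centered Gaussian density of variance $e^{-n^2}$, satisfies (H) but lies in no $L^\ell$ with $\ell>1$.

The proof is complete at the end of Section 5. Section 6 is a supplement that extends (ii) to $d=3$.

Three ideas are borrowed. Integration by parts through Girsanov's theorem is due to Bismut [B]. Combining a Girsanov coupling with Gronwall's lemma is familiar from transportation inequalities [DGW, LW]. Splitting the Stein error into a quadratic variation and a stochastic integral follows [HNV]. The additional device is the weight (8), which handles unbounded $\sigma$.

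## 2. Notation and standard tools

Fix $T>0$ and work on $[0,T]$, with the augmented filtration $(\mathcal F_t)$ of $W$. Unless stated otherwise, constants $C$ depend only on $T,d,\sigma,\gamma$ and the order of any moment involved. We write $\|\cdot\|_p$ for the norm of $L^p(P)$. For a random field $X$ we put $\|X\|_p^*=\sup_{s\le T,\,y}\|X(s,y)\|_p$. Convolutions are in space. Set
$$
(f,g)_\gamma=\iint f(y)g(z)\gamma(y-z)\,dy\,dz,\qquad
\langle X,Y\rangle=\int_0^T(X(s),Y(s))_\gamma\,ds .
$$
For predictable $X$ with $E\langle|X|,|X|\rangle<\infty$, the Walsh integral $I(X)=\int_0^T\!\int X\,dW$ satisfies $E\,I(X)^2=E\langle X,X\rangle$.

Since $0\le\hat\gamma\le\int\gamma$, Plancherel's theorem gives, for $f\in L^2(\mathbb R^d)$,
$$
(f,f)_\gamma=(2\pi)^{-d}\!\int|\hat f|^2\hat\gamma\le C\|f\|_{L^2}^2,
\qquad \|\gamma*f\|_{L^2}^2\le C(f,f)_\gamma.\tag{2}
$$

The kernel $G_t$ is nonnegative and supported in $B_t$, and $\hat G_t(\xi)=\sin(t|\xi|)/|\xi|$. Also $\int G_t=t$ and $\int G_t^{3/2}\le C$.

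Put $K_t=G_t\cdot(\gamma*G_t)$, which is again nonnegative and supported in $B_t$. Then
$$
\big(G_t(x-\cdot)f,\;G_t(x-\cdot)f\big)_\gamma\le(K_t*f^2)(x),
\qquad \int K_t\le C.\tag{3}
$$
The first bound follows from $2f(y)f(z)\le f(y)^2+f(z)^2$ and the symmetry of $\gamma$. For the second, apply (2) to mollifications of $G_t$. Fatou's lemma gives $\int K_t=(G_t,G_t)_\gamma\le\int\min(T,|\xi|^{-1})^2\hat\gamma(\xi)\,d\xi$, which is finite by Dalang's condition.

Call a random field $h$ *admissible* if it is predictable, bounded, and vanishes outside a deterministic bounded set. We use four standard facts.

**(T1) Existence** [D, Theorem 13 and Lemma 18]. Equation (1) has a unique predictable solution with $\|u\|_p^*<\infty$ for all $p<\infty$. It is stationary in $x$. It is the limit of the Picard iterates, so the law of $(u,W)$ does not depend on the underlying probability space.

**(T2) Girsanov's theorem** [DZ, Theorem 10.14]. Let $h$ be admissible. Under the probability with density $\exp(-I(h)-\frac12\langle h,h\rangle)$, the noise $W(ds,dy)+(\gamma*h)(s,y)\,ds\,dy$ is an $(\mathcal F_t)$-noise with the original law of $W$.

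**(T3) Itô representation.** The variables $I(h)$, with $h$ admissible, are dense among the centered variables of $L^2(\mathcal F_T)$. Indeed, the exponentials $\exp(I(\psi)-\frac12\langle\psi,\psi\rangle)$, with $\psi$ deterministic and admissible, span a dense subspace of $L^2(\mathcal F_T)$. By Itô's formula each has the form $1+I(X)$, and one truncates $X$.

**(T4) Stein's lemma** [NP, Section 3.3]. For an integrable random variable $X$,
$$
d_{\rm TV}(X,\mathcal N(0,1))\le2\sup\big\{|E[Xf(X)-f'(X)]|:\ f\in C^1,\ |f'|\le1\big\}.
$$
It suffices to take $f\in C^1$ because $d_{\rm TV}$ can be computed with continuous test functions $\mathbb R\to[0,1]$.

## 3. Shifting the noise

Fix $R\ge1$ and the truncated cone
$$
\Lambda=\{(s,y):0\le s\le T,\ |y|\le R+T-s\},\qquad|\Lambda|\le CR^d .
$$
Let $h$ be admissible, and let $b\ge1$ be a deterministic bound for $\langle h,h\rangle$. For $0<\varepsilon\le b^{-1/2}$ put
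$$
g=\gamma*h,\qquad W^\varepsilon=W+\varepsilon g\,ds\,dy,\qquad
\mathcal E_\varepsilon=\exp\big(-\varepsilon I(h)-\tfrac12\varepsilon^2\langle h,h\rangle\big).
$$
By (T1) and (T2), equation (1) driven by $W^\varepsilon$ has a solution $u^\varepsilon$. The law of $(u^\varepsilon,W^\varepsilon)$ under $\mathcal E_\varepsilon\,dP$ is the law of $(u,W)$ under $P$.

All expectations below are under $P$. **No constant $C$ depends on $R$, $h$ or $\varepsilon$.**

The exponential martingale gives $Ee^{\lambda I(h)}\le e^{\lambda^2b/2}$ for all real $\lambda$. This has two consequences. First, $E\,\mathcal E_\varepsilon^{-1}\le e$. By Cauchy–Schwarz,
$$
(E|u^\varepsilon(t,x)|^p)^2\le e\,E[\mathcal E_\varepsilon|u^\varepsilon(t,x)|^{2p}]=e\,E|u(t,x)|^{2p},
$$
and therefore
$$
\|u^\varepsilon\|_p^*+\|\sigma(u^\varepsilon)\|_p^*\le C\qquad(p<\infty).\tag{4}
$$

Second, $(1-\mathcal E_\varepsilon)/\varepsilon\to I(h)$ in $L^2$, by dominated convergence. Let $X$ be a functional of $(u,W)$, and let $X^\varepsilon$ be the same functional of $(u^\varepsilon,W^\varepsilon)$. Then $EX=E[\mathcal E_\varepsilon X^\varepsilon]$, so $E[X^\varepsilon-X]=E[X^\varepsilon(1-\mathcal E_\varepsilon)]$. Hence
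$$
E[X\,I(h)]=\lim_{\varepsilon\downarrow0}\frac{E[X^\varepsilon-X]}{\varepsilon}
\qquad\text{whenever }X^\varepsilon\to X\text{ in }L^2.\tag{5}
$$

We now estimate the difference quotients
$$
Z=\frac{u^\varepsilon-u}{\varepsilon},\qquad
Y=\frac{\sigma(u^\varepsilon)-\sigma(u)}{\varepsilon},\qquad |Y|\le L|Z|.
$$
Subtracting the two equations gives
$$
Z(t,x)=S(t,x)+M_t,\tag{6}
$$
where, for fixed $(t,x)$ and $0\le r\le t$,
$$
S(t,x)=\int_0^t\big(G_{t-s}*(\sigma(u^\varepsilon)g)(s)\big)(x)\,ds,\qquad
M_r=\int_0^r\!\!\int G_{t-s}(x-y)Y(s,y)\,W(ds,dy).
$$
The process $M$ is a continuous square-integrable martingale. By (3), its quadratic variation satisfies
$$
d[M]_s\le L^2\big(K_{t-s}*Z(s)^2\big)(x)\,ds.\tag{7}
$$

We need a bound on $Z$ that involves only the second moment of $h$. The obstacle is the unbounded factor $\sigma(u^\varepsilon)$ in $S$. We divide it out with the weight
$$
w(t,x)=1+\int_0^t\!\!\int e^{-|x-y|}\,\sigma(u^\varepsilon(s,y))^6\,dy\,ds.\tag{8}
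$$
This weight is adapted, and it is continuous and nondecreasing in $t$. It satisfies $w(t,y)\le e^{|x-y|}w(t,x)$. By (4) and Minkowski's inequality, $\|w\|_2^*\le C$.

**Lemma 2.** *We have*
$$
\text{(a)}\quad\|Z\|_2^*\le C\|h\|_4^*,
\qquad\qquad
\text{(b)}\quad E\int_\Lambda\frac{Z^2}{w}\le C\,E\langle h,h\rangle .
$$

*Proof.* (a) By Minkowski's and Hölder's inequalities and (4), $\|S\|_2^*\le C\|g\|_4^*\le C\|h\|_4^*$. Let $m(t)=\sup_{s\le t,\,x}EZ(s,x)^2$, which is finite for fixed $\varepsilon$ by (4). Then (6), (7) and (3) give
$$
m(t)\le C(\|h\|_4^*)^2+C\int_0^tm(s)\,ds .
$$
Gronwall's lemma proves (a).

(b) We treat $S$ first. The inequality $\alpha\beta^2\le\alpha^{3/2}+\beta^6$, applied on $|x-y|\le T$, gives
$$
\int_0^t\!\!\int G_{t-s}(x-y)\,\sigma(u^\varepsilon(s,y))^2\,dy\,ds\le C+e^Tw(t,x)\le Cw(t,x).
$$
By Cauchy–Schwarz, $S(t,x)^2\le Cw(t,x)\int_0^t(G_{t-s}*g(s)^2)(x)\,ds$. Divide by $w$, integrate in $x$, and use (2):
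$$
\int\frac{S(t,x)^2}{w(t,x)}\,dx\le C\int_0^T\!\!\int g^2\,dy\,ds\le C\langle h,h\rangle.\tag{9}
$$

Next we treat $M$. Write $w_s=w(s,x)$. Itô's formula gives
$$
\frac{M_t^2}{w_t}=\int_0^t\frac{2M_s}{w_s}\,dM_s+\int_0^t\frac{d[M]_s}{w_s}-\int_0^t\frac{M_s^2}{w_s^2}\,dw_s .
$$
The last integral is nonnegative. The first has mean zero, because the square root of its quadratic variation is at most $2\sup_s|M_s|\,[M]_t^{1/2}\in L^1$. Now use (7), together with $w(s,y)\le e^Tw(s,x)$ for $|x-y|\le T$. This gives
$$
E\frac{M_t^2}{w(t,x)}\le L^2e^T\int_0^t\!\!\int K_{t-s}(x-y)\,E\frac{Z(s,y)^2}{w(s,y)}\,dy\,ds.\tag{10}
$$

Let $q(t)=\int_{B_{R+T-t}}E[Z(t,x)^2/w(t,x)]\,dx$, which is bounded by (a). If $(t,x)\in\Lambda$ and $K_{t-s}(x-y)\ne0$, then $(s,y)\in\Lambda$. So (6), (9), (10) and (3) yield
$$
q(t)\le C\,E\langle h,h\rangle+C\int_0^tq(s)\,ds .
$$
Apply Gronwall's lemma and integrate over $t\in[0,T]$. ∎

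## 4. Normal approximation

**Proposition 3.** *Let $\varphi$ be a deterministic Borel function with $|\varphi|\le\mathbf 1_\Lambda$, and let $F=I(\varphi\,\sigma(u))$. If $EF^2>0$, then*
$$
d_{\rm TV}\big(F/\|F\|_2,\ \mathcal N(0,1)\big)\le\frac{CR^{d/2}}{EF^2},
$$
*where $C$ does not depend on $\varphi$ or on $R\ge1$.*

*Proof.* Put $V=\varphi\,\sigma(u)$ and $A=\langle V,V\rangle$, so that $EA=EF^2$. For admissible $h$, the shifted versions are
$$
V^\varepsilon=\varphi\,\sigma(u^\varepsilon)=V+\varepsilon\varphi Y,\qquad
A^\varepsilon=\langle V^\varepsilon,V^\varepsilon\rangle,\qquad
F^\varepsilon=I(V^\varepsilon)+\varepsilon\langle V^\varepsilon,h\rangle .
$$
Lemma 2(a) gives $\|V^\varepsilon-V\|_2^*\to0$ as $\varepsilon\to0$. By (4) and interpolation, also $\|V^\varepsilon-V\|_4^*\to0$.

*Step 1: $A$ is concentrated.* Let $a=\gamma*(V^\varepsilon+V)$, so that $\|a\|_4^*\le C$. Then
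$$
A^\varepsilon-A=\int_\Lambda(V^\varepsilon-V)\,a=\varepsilon\int_\Lambda\varphi Ya .
$$
The middle expression shows that $A^\varepsilon\to A$ in $L^2$. By Cauchy–Schwarz and Lemma 2(b),
$$
\frac{|E[A^\varepsilon-A]|}{\varepsilon}
\le L\Big(E\int_\Lambda\frac{Z^2}{w}\Big)^{1/2}\Big(E\int_\Lambda a^2w\Big)^{1/2}
\le C\,\|I(h)\|_2\,R^{d/2}.
$$
By (5), $|E[A\,I(h)]|\le CR^{d/2}\|I(h)\|_2$ for every admissible $h$. So (T3) gives
$$
\|A-EF^2\|_2\le CR^{d/2}.\tag{11}
$$

*Step 2: approximate integration by parts.* Now take $h=V\mathbf 1_{|V|\le n}$. This field is admissible, and $\|h\|_4^*\le C$ uniformly in $n$. We have
$$
\frac{F^\varepsilon-F}{\varepsilon}=\langle V^\varepsilon,h\rangle+I(\varphi Y).
$$
The first term tends to $\langle V,h\rangle$ in $L^2$. For the second, (2) and Lemma 2(a) give
$$
E\,I(\varphi Y)^2\le C\,E\int_\Lambda Z^2\le CR^d .
$$
In particular $F^\varepsilon\to F$ in $L^2$.

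Let $f\in C^1$ with $|f'|\le1$. Then $f(F^\varepsilon)-f(F)=\theta_\varepsilon\,(F^\varepsilon-F)$, where $\theta_\varepsilon=\int_0^1f'(F+\lambda(F^\varepsilon-F))\,d\lambda$. We have $|\theta_\varepsilon|\le1$, and $\theta_\varepsilon\to f'(F)$ in probability. Applying (5) to $X=f(F)$ gives
$$
\big|E[f(F)I(h)]-E[f'(F)\langle V,h\rangle]\big|\le CR^{d/2}.
$$
As $n\to\infty$, $h\to V$ in $L^2(\Omega\times\Lambda)$. By (2), $I(h)\to F$ in $L^2$ and $\langle V,h\rangle\to A$ in $L^1$. Combining the limit with (11), we obtain
$$
\big|E[Ff(F)]-EF^2\,Ef'(F)\big|\le CR^{d/2}.
$$
Apply this to $x\mapsto\|F\|_2\,f(x/\|F\|_2)$, divide by $EF^2$, and use (T4). ∎

## 5. Proof of Theorem 1

Take $T$ larger than all the times considered. By the stochastic Fubini theorem,
$$
F_R(t)=I(\varphi_t\,\sigma(u)),\qquad\varphi_t(s,\cdot)=G_{t-s}*\mathbf 1_{B_R}.\tag{12}
$$
For $R\ge1$ we have $0\le\varphi_t\le T\mathbf 1_\Lambda$.

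**Covariance.** By the isometry,
$$
\operatorname{Cov}(u(t,x),u(t',x'))=\int_0^T\!\!\iint G_{t-s}(x-y)G_{t'-s}(x'-z)\gamma(y-z)\,E[\sigma(u(s,y))\sigma(u(s,z))]\,dy\,dz\,ds .
$$
By stationarity this is a function $c_{t,t'}(x-x')$. The expectation on the right is bounded, so integrating successively in $x,y,z$ shows that $c_{t,t'}\in L^1$. Dominated convergence gives
$$
R^{-d}E[F_R(t)F_R(t')]=\int c_{t,t'}(x)\,\frac{|B_R\cap(B_R+x)|}{R^d}\,dx\ \longrightarrow\ \omega_d\int c_{t,t'}.\tag{13}
$$

**Part (i).** Let $X_R=R^{-d/2}\sum_j\lambda_jF_R(t_j)$ be a finite linear combination. By (13), $EX_R^2$ tends to $v=\omega_d\sum_{j,k}\lambda_j\lambda_k\int c_{t_j,t_k}$. If $v=0$, then $X_R\to0$ in $L^2$. If $v>0$, Proposition 3, applied to a fixed multiple of $\sum_j\lambda_j\varphi_{t_j}$, shows that $X_R\to\mathcal N(0,v)$ in law. By the Cramér–Wold theorem, the finite-dimensional distributions converge to those of $\mathcal G$.

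For tightness, note that $r\mapsto\hat G_r(\xi)$ is 1-Lipschitz on $\mathbb R$. By Plancherel's theorem, $\|\varphi_t(s)-\varphi_{t'}(s)\|_{L^2}^2\le|t-t'|^2|B_R|$. With (2), this gives
$$
E\big|R^{-d/2}(F_R(t)-F_R(t'))\big|^2\le C|t-t'|^2 .
$$
Since $F_R(0)=0$, Kolmogorov's criterion gives continuous versions and tightness in $C([0,T])$. As $T$ is arbitrary, (i) follows.

**Part (ii).** By (1) and (3), $\|u(s,y)-1\|_2^2\le Cs$. So there is $\delta\in(0,t)$ such that
$$
E[\sigma(u(s,y))\sigma(u(s,z))]\ge\tfrac12\sigma(1)^2\qquad\text{for all }s\le\delta\text{ and all }y,z .
$$
In the isometry for (12), the times $s>\delta$ contribute a nonnegative amount. Since $\varphi_t,\gamma\ge0$, formula (2) and scaling give
$$
\frac{\sigma_R^2}{R^d}\ge\frac{\sigma(1)^2}{2R^d}\int_0^\delta(\varphi_t(s),\varphi_t(s))_\gamma\,ds
=\frac{\sigma(1)^2}{2(2\pi)^d}\int_0^\delta\!\!\int|\hat{\mathbf 1}_{B_1}(\xi)|^2\,\hat G_{t-s}(\xi/R)^2\,\hat\gamma(\xi/R)\,d\xi\,ds .
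$$
The integrand is continuous, nonnegative, and positive at $\xi=0$. Hence $\sigma_R^2>0$ for every $R>0$.

As $R\to\infty$, the integrand tends to $|\hat{\mathbf 1}_{B_1}(\xi)|^2(t-s)^2\int\gamma$. By Fatou's lemma, there are $c>0$ and $R_0\ge1$ such that $\sigma_R^2\ge cR^d$ for $R\ge R_0$. For these $R$, Proposition 3 with $\varphi=\varphi_t/T$ gives the bound in (ii). For $R<R_0$, use $d_{\rm TV}\le1\le(R_0/R)^{d/2}$. ∎

## 6. Supplement: dimension three

For $d=3$, $G_t$ is the uniform measure of mass $t$ on the sphere $\{|x|=t\}$. It has the same Fourier transform as before. Equation (1) is understood in the sense of Dalang [D], and (T1) still holds.

We use Dalang's isometry [D, Section 2]. Let $\mu_s$ be the spectral measure of $x\mapsto\gamma(x)E[\sigma(u(s,x))\sigma(u(s,0))]$. The integral of a deterministic kernel $\Gamma$ against $\sigma(u)\,dW$ then has second moment $\iint|\hat\Gamma_s|^2\,d\mu_s\,ds$.

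**Theorem 4.** *Under (H), part (ii) of Theorem 1 also holds for $d=3$.*

*Proof.* Let $\rho$ be a smooth probability density supported in $B_1$, and put $\rho_r=r^{-3}\rho(\cdot/r)$. For $0<\eta<1$, set $G^\eta_t=G_{(1-\eta)t}*\rho_{\eta t}$. This is a nonnegative function supported in $B_t$. It satisfies $|\hat G_t^\eta(\xi)|\le\min(t,|\xi|^{-1})$, and $\hat G^\eta_t\to\hat G_t$ pointwise as $\eta\to0$.

Thus (3) holds for $G^\eta$, uniformly in $\eta$. The usual Picard iteration gives a solution $u_\eta$ of (1) with kernel $G^\eta$, with moments bounded uniformly in $\eta$.

*Proposition 3 holds for $u_\eta$, uniformly in $\eta$.* The only further property of the kernel used in Sections 3 and 4 was $\int G_t^{3/2}\le C$, in the proof of (9). We replace that step, keeping the notation of Section 3. The Hausdorff–Young inequality gives
$$
\|G_t^\eta*f\|_{L^2}\le C\|\hat G_t^\eta\|_{L^6}\|\hat f\|_{L^3}\le C\|f\|_{L^{3/2}} .
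$$
For $z\in\mathbb R^3$, let $B'=z+B_{T+1}$. By the support property and Hölder's inequality,
$$
\int_{z+B_1}S(t,x)^2dx\le C\Big(\int_0^t\|\sigma(u^\varepsilon(s))\|_{L^6(B')}\|g(s)\|_{L^2(B')}\,ds\Big)^2\le Cw(t,z)\int_0^T\!\!\int_{B'}g^2 .
$$
For $x\in z+B_1$ we have $w(t,z)\le e\,w(t,x)$. Dividing by $w(t,z)$ and integrating in $z$ therefore gives (9).

*Passing to the limit.* The function $(1+|\xi|^2)^{-1}=\int_0^\infty e^{-r}e^{-r|\xi|^2}dr$ is a mixture of Gaussians. The function defining $\mu_s$ is bounded in absolute value by $C\gamma$. Hence Dalang's condition gives $\int(1+|\xi|^2)^{-1}d\mu_s\le C$. By dominated convergence,
$$
e_\eta(t)=\int_0^t\!\!\int|\hat G^\eta_{t-s}-\hat G_{t-s}|^2\,d\mu_s\,ds
$$
tends to $0$ for each $t$, and it is bounded uniformly in $\eta$ and $t$.

Let $m_\eta(t)=\sup_x\|u_\eta(t,x)-u(t,x)\|_2^2$. The isometry and (3) give
$$
m_\eta(t)\le2e_\eta(t)+C\int_0^tm_\eta(s)\,ds .
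$$
So $\int_0^Tm_\eta\to0$ by Gronwall's lemma.

Since $e_\eta(t)\to0$, identity (12) follows from the stochastic Fubini theorem for $G^\eta$ by letting $\eta\to0$. By (2), $I(\varphi_t\sigma(u_\eta))\to F_R(t)$ in $L^2$.

The lower bounds on $\sigma_R^2$ in Section 5 hold unchanged, since Dalang's isometry gives $\|u(s,y)-1\|_2^2\le Cs$. Total variation distance is lower semicontinuous under convergence in law. Proposition 3 for $u_\eta$ therefore gives, for $R\ge1$,
$$
d_{\rm TV}(F_R(t)/\sigma_R,\mathcal N(0,1))\le CR^{3/2}/\sigma_R^2 .
$$
We conclude as in Section 5. ∎
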